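\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of rigidity for ball maps\\ with degenerate CR Gauss map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F:\B^n\to\B^N$, $2\le n<N$, be proper, holomorphic and of class
$C^{N-n+1}$ on the closed ball. Hu, Yin and Yuan proved that generic
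degeneracy of the CR Gauss map forces $F$ to be a Veronese map, up to
automorphisms and zero components. We give a short proof of their
theorem. A single factorization shows that, for nonlinear $F$, the
kernel of the Gauss map contains an infinitesimal automorphism of the
ball. Its flow exhibits the image of $F$ as a cone, and it follows
that $F$ is equivalent to a homogeneous map.
\end{abstract}

\section{Introduction}

The Gauss map of a submanifold sends a point to its tangent space, and
it is degenerate when the tangent space stays fixed along a curve
through a general point. In projective space, cones and tangent
developables are the basic examples. The general theory is developed
by Griffiths--Harris \cite{GH79}, who proved in particular that the
general fibers are linear, and by Akivis--Goldberg \cite{AG04}.

In CR geometry, the corresponding question concerns spherical
submanifolds of spheres. Cheng--Ji--Liu \cite{CJL13} studied the Gauss
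maps of three-dimensional ones. Yin--Yuan--Zhang \cite{YYZ} showed that
degeneracy implies linearity for certain classes of sphere maps of
geometric rank at most $n-2$. Recently Hu--Yin--Yuan \cite{HYY}
obtained the classification in every codimension, which answers a
question of Xiaojun Huang. The purpose of this paper is to give a
simpler proof of their result.

Call $F$ \emph{holomorphically equivalent} to each of the maps
$\tau\circ F\circ\sigma$ with $\sigma\in\Aut(\B^n)$ and
$\tau\in\Aut(\B^N)$. The \emph{CR Gauss map} of $F$ assigns to
$z\in\p\B^n$ the complex $n$-plane $\im DF_z\subset\C^N$. It is
\emph{generically degenerate} if its generic fibers have positive
dimension, that is, if its generic real rank is smaller than $2n-1$.

\begin{theorem}[Hu--Yin--Yuan]\label{thm:main}
Suppose that $2\le n<N$ and that the proper holomorphic map
$F:\B^n\to\B^N$ extends to a map of class $C^{N-n+1}$ on $\ov{\B^n}$
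whose CR Gauss map is generically degenerate. Then there is an integer
$m\ge1$ with $M_m:=\binom{n+m-1}{m}\le N$ such that $F$ is
holomorphically equivalent to $V_m\oplus0$. Here
\[
V_m(z)=\Big(\sqrt{\tfrac{m!}{\alpha!}}\,z^\alpha\Big)_{|\alpha|=m}
\]
is the Veronese map, and $0$ stands for $N-M_m$ zero components.
\end{theorem}

As in \cite{HYY}, the regularity hypothesis enters only through the
theorems of Forstneri\v c \cite{Fo89} and Cima--Suffridge \cite{CS90},
recalled in Theorem~\ref{thm:rational}. Apart from these we use only
textbook facts, such as the Hopf lemma, Hartogs' extension theorem and
Brouwer's fixed point theorem. No result of \cite{HYY} is assumed.

The Veronese map indicates what to look for. Its Gauss map is constant
along the radial field $v(z)=z$, and
$\ip{V_m(z)}{V_m(w)}-1=\ip zw^m-1$. If we divide this by $\ip zw-1$ and
restrict to $\ip zw=1$, the result can be written as
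$m\ip{v(z)}w^{m-1}$. Our main step, Proposition~\ref{prop:factor}, says
that the analogous quotient is such a pure power for every rational
proper map with degenerate Gauss map. Since the quotient is positive on
the sphere, extracting a root produces a kernel field $u$ with
$\ip{u(z)}z>0$ there. Then $iu$ is an infinitesimal automorphism of the
ball, and the rest is elementary.

We take our starting point from \cite{HYY}: the polarized sphere
identity, the second-order equation attached to a kernel field, and the
idea of comparing the zeros of the quotient with the hyperplanes
containing that field. In \cite{HYY} the comparison is made through a
second-order operator and a decomposition of divisors on the incidence
variety. The Picard group of that variety and the rank of the kernel
then lead to three branches (non-characteristic, mixed and pure). Each
has its own argument, and two rely on the Griffiths--Harris theorem.
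The proof below needs none of these tools, and the only case it sets
apart is the trivial one of degree one.

The paper is organized as follows. Section~\ref{sec:prelim} proves the
standard preliminaries, which parallel \cite[Section~2]{HYY}.
Section~\ref{sec:factor} establishes the factorization and constructs
$u$. Section~\ref{sec:cone} shows that all tangent planes of the image
pass through one point of the target ball, and derives the Veronese
form from this.

\section{From the boundary Gauss map to a polynomial kernel field}
\label{sec:prelim}

\subsection{Preliminaries and the polarized identity}\label{sub:polar}

Throughout, $n\ge2$, $\ip zw=\sum z_j\ov{w_j}$, $\p_j=\p/\p z_j$, and
$e_1,\dots,e_n$ is the standard basis of $\C^n$.

\begin{theorem}[{Forstneri\v c \cite[Theorem~1.4]{Fo89}, Cima--Suffridge \cite{CS90}}]
\label{thm:rational}
If $2\le n<N$, a proper holomorphic map $\B^n\to\B^N$ of class
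$C^{N-n+1}$ on $\ov{\B^n}$ is rational and is holomorphic in a
neighborhood of $\ov{\B^n}$.
\end{theorem}

In this subsection $F:\B^n\to\B^N$, $N\ge n$, is any rational proper
map holomorphic near $\ov{\B^n}$; it may be an automorphism. Write
$F=p/q$ in lowest terms. Then $q$ has no zero on $\ov{\B^n}$, since
otherwise $p=qF$ would vanish on an open piece of $\{q=0\}$, giving a
common factor. Let $d=\max(\deg p,\deg q)\ge1$. Put $\hat z=(1,z)$, and
let $P:\C^{n+1}\to\C^{N+1}$ be the homogeneous polynomial map of degree
$d$ with
\[
P(\hat z)=(q(z),p(z)).
\]
Its components have no common factor, so
\begin{equation}\label{eq:base}
\dim P^{-1}(0)\le n-1 .
\end{equation}
On both $\C^{n+1}$ and $\C^{N+1}$ we use the Hermitian form
$[Z,W]=-Z_0\ov{W_0}+\sum_{j\ge1}Z_j\ov{W_j}$.

\begin{lemma}\label{lem:polar}
There is a bihomogeneous polynomial $Q$ of bidegree $(d-1,d-1)$ with
\begin{equation}\label{eq:polar}
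[P(Z),P(W)]=[Z,W]\,Q(Z,\ov W).
\end{equation}
\end{lemma}

\begin{proof}
Regard $R=[P(Z),P(W)]$ and $h=[Z,W]$ as polynomials in $Z$ and
$Y=\ov W$. Since $F$ maps the sphere into the sphere, $R$ vanishes on
$\{(Z,\ov Z):Z\ne0,\ [Z,Z]=0\}$. This is a maximally totally real
submanifold of the smooth part of the irreducible quadric $\{h=0\}$.
Hence $R$ vanishes on the quadric, and $h$ divides $R$.
\end{proof}

Taking $Z=W=\hat z$ gives, near $\ov{\B^n}$,
\begin{equation}\label{eq:lambda}
\|F(z)\|^2-1=\lambda(z)\,(\|z\|^2-1),
\qquad \lambda(z):=Q(\hat z,\ov{\hat z})/|q(z)|^2 .
\end{equation}

\begin{lemma}\label{lem:boundary}
Let $z\in\p\B^n$. Then $\lambda(z)>0$, the differential $DF_z$ is
injective, and
\begin{equation}\label{eq:first}
\ip{DF_z\xi}{F(z)}=\lambda(z)\ip\xi z\qquad\text{for all }\xi\in\C^n.
\end{equation}
\end{lemma}

\begin{proof}
The Hopf lemma for the subharmonic function $\|F\|^2-1$ gives
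$\lambda(z)>0$. Applying $D_\xi=\sum\xi_j\p_j$ to \eqref{eq:lambda}
gives \eqref{eq:first}. If $DF_z\xi=0$, then $\ip\xi z=0$ by
\eqref{eq:first}. Applying $D_\xi\ov{D_\xi}$ to \eqref{eq:lambda} now
gives $0=\|DF_z\xi\|^2=\lambda(z)\|\xi\|^2$, so $\xi=0$.
\end{proof}

We shall need $Q$ only where $[Z,W]=0$. For $z,w\in\C^n$ put
$W(z,w)=(\ip wz,w)$, so that
\begin{equation}\label{eq:W}
[\hat x,W(z,w)]=\ip{x-z}w\qquad(x\in\C^n).
\end{equation}
Thus $w\mapsto W(z,w)$ is a linear isomorphism from $\C^n$ onto the
hyperplane $\hat z^\perp=\{W:[\hat z,W]=0\}$. Define the
\emph{restricted multiplier}
\[
\Lambda(z,\ov w):=Q\big(\hat z,\ov{W(z,w)}\big).
\]
It is a polynomial in $(z,\ov w)$, homogeneous of degree $d-1$ in
$\ov w$. On the sphere $W(z,z)=\hat z$, and therefore
\begin{equation}\label{eq:positive}
\Lambda(z,\ov z)=|q(z)|^2\lambda(z)>0\qquad(z\in\p\B^n).
\end{equation}

\subsection{Kernel fields}

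From now on $F$ satisfies the hypotheses of Theorem~\ref{thm:main}. Let
$\Omega\subset\C^n$ be the Zariski open set where $q\ne0$ and $DF$ is
injective. It contains $\p\B^n$ by Lemma~\ref{lem:boundary}. The CR
Gauss map is the restriction to $\p\B^n$ of the holomorphic map
\[
\gamma:\Omega\to\operatorname{Gr}(n,\C^N),\qquad
\gamma(z)=E_z:=\im DF_z .
\]
Since $\p_1F,\dots,\p_nF$ is a frame for $E$, a vector $v\in\C^n$ lies
in $\ker d\gamma_z$ if and only if
\begin{equation}\label{eq:kernel}
\sum_jv_j\,\p_j\p_kF(z)\in E_z\qquad(k=1,\dots,n).
\end{equation}
A \emph{kernel field} is a holomorphic vector field $v$ on an open
subset of $\C^n$ such that $v(z)\in\ker d\gamma_z$ at every point
$z\in\Omega$ of its domain.

\begin{lemma}\label{lem:field}
There is a polynomial kernel field $v\not\equiv0$ whose components have
no common factor.
\end{lemma}

\begin{proof}
Taking the exterior product with $\p_1F\wedge\dots\wedge\p_nF$ turns
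\eqref{eq:kernel} into a homogeneous linear system in $v_1,\dots,v_n$
with coefficients in $\C(z)$. By hypothesis, the system has a nonzero
solution at each point of a nonempty open subset of $\p\B^n$. Its
$n\times n$ minors vanish there, and hence identically. So it has a
nonzero solution over $\C(z)$. Clear denominators and divide by the
greatest common divisor of the components.
\end{proof}

\section{Tangent hyperplane sections and factorization of the multiplier}
\label{sec:factor}

Fix a field $v$ as in Lemma~\ref{lem:field}.

\subsection{Tangent hyperplane sections}

The lowest-order term of a tangent hyperplane section is constant along
the kernel of the Gauss map. This is a form of a classical property of
the higher fundamental forms (cf.\ \cite{GH79,MP24}). We prove it
directly, and apply it to a section that contains a hyperplane of the
source.

\begin{lemma}\label{lem:section}
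Let $z\in\Omega$ and $w\in\C^n$. Let $\ell$ be a complex affine
function on $\C^N$ such that $\phi=\ell\circ F$ is not identically zero
and, near $z$,
\[
\phi(x)=\ip{x-z}w\,\psi(x)
\]
with $\psi$ holomorphic and $\psi(z)=0$. Then $\ip{v(z)}w=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:kernel} there are holomorphic functions $a_{kl}$ near $z$
with $\sum_jv_j\p_j\p_kF=\sum_la_{kl}\p_lF$. Since $\ell$ is affine,
\begin{equation}\label{eq:pde}
\sum_jv_j\,\p_j\p_k\phi=\sum_la_{kl}\,\p_l\phi\qquad(k=1,\dots,n).
\end{equation}
Write $\phi(z+\xi)=\phi_s(\xi)+O(\|\xi\|^{s+1})$, with $\phi_s\ne0$
homogeneous of degree $s$. The hypothesis implies that $s\ge2$ and that
$\phi_s$ vanishes on $w^\perp$.

The right side of \eqref{eq:pde} vanishes at $z$ to order at least
$s-1$. The terms of degree $s-2$ therefore give
$\p_k(D_{v(z)}\phi_s)=0$ for all $k$. As $D_{v(z)}\phi_s$ is
homogeneous of degree $s-1\ge1$, it is zero. So $\phi_s$ is invariant
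under translation along $\C v(z)$, and it vanishes on
$w^\perp+\C v(z)$. This subspace cannot be all of $\C^n$, and hence
$v(z)\in w^\perp$.
\end{proof}

\subsection{The factorization and a positive kernel field}

The polarized identity supplies such a section at the zeros of
$\Lambda$.

\begin{proposition}[Factorization]\label{prop:factor}
If $d\ge2$, there is a polynomial $c(z)$ such that
\begin{equation}\label{eq:factor}
\Lambda(z,\ov w)=c(z)\ip{v(z)}w^{d-1}\qquad(z,w\in\C^n).
\end{equation}
\end{proposition}

\begin{proof}
Choose a nonzero point on each positive-dimensional irreducible
component of $P^{-1}(0)$. Let $U$ be the set of $z\in\Omega$ such that
$v(z)\ne0$ and $\hat z^\perp$ contains none of these points. It is
nonempty and Zariski open. Fix $z\in U$. By \eqref{eq:base}, the set
\[
\Sigma_z=\{w\in\C^n:P(W(z,w))=0\}\cong\hat z^\perp\cap P^{-1}(0)
\]
has dimension at most $n-2$.

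Suppose that $\Lambda(z,\ov w)=0$ and $w\notin\Sigma_z$, and write
$W=W(z,w)$. By \eqref{eq:polar} and \eqref{eq:W},
\[
\phi(x):=\big[(1,F(x)),P(W)\big]
=\ip{x-z}w\,\frac{Q(\hat x,\ov W)}{q(x)},
\]
and the last factor vanishes at $x=z$. Moreover $\phi\not\equiv0$.
Otherwise $[P(Z),P(W)]=0$ for all $Z$. Taking $Z=W$ and $Z=(1,0)$, we
would find that the nonzero vector $P(W)$ is null and orthogonal to the
negative vector $P(1,0)=q(0)(1,F(0))$. But the form is positive
definite on the orthogonal complement of a negative vector. Thus
Lemma~\ref{lem:section} applies and gives $\ip{v(z)}w=0$.

We have shown that the zero set of the holomorphic polynomial
$w\mapsto\ov{\Lambda(z,\ov w)}$ lies in $v(z)^\perp\cup\Sigma_z$. Since
$\Sigma_z$ contains no hypersurface, this polynomial is nonzero and
each of its irreducible factors is a constant multiple of
$\ip w{v(z)}$. Its degree is $d-1$, so \eqref{eq:factor} holds for
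$z\in U$ with some number $c(z)$.

Setting $w=e_j$ gives $c(z)v_j(z)^{d-1}=\Lambda(z,e_j)$ for every $j$.
Hence $c$ is rational, and an irreducible factor of its reduced
denominator would divide every $v_j$. So $c$ is a polynomial, and
\eqref{eq:factor} holds for all $z$ by continuity.
\end{proof}

Call a vector field $u$ \emph{positive} if it is holomorphic near
$\ov{\B^n}$ and $\ip{u(z)}z$ is real and strictly positive for every
$z\in\p\B^n$.

\begin{corollary}\label{cor:positive}
If $d\ge2$, there is a positive kernel field.
\end{corollary}

\begin{proof}
By \eqref{eq:positive} and \eqref{eq:factor},
$c(z)\ip{v(z)}z^{d-1}>0$ on $\p\B^n$. In particular $1/c$ is
holomorphic near the sphere, so it extends to the ball by Hartogs'
theorem. Hence $c$ has no zero on a ball of radius greater than one,
and there $c=g^{d-1}$ with $g$ holomorphic. The kernel field $u=gv$
satisfies $\ip{u(z)}z^{d-1}>0$ on $\p\B^n$. Since the sphere is
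connected, $\ip{u(z)}z$ has constant argument on it. Multiplying $u$ by
a root of unity makes it positive.
\end{proof}

\section{Cone structure and the classification}\label{sec:cone}

\subsection{Linearization of positive fields}

The next lemma will be used twice. It is an infinitesimal version of
the classical fact that an automorphism of the ball fixing the origin
is linear.

\begin{lemma}\label{lem:linear}
If $u$ is a positive field, there is $\sigma\in\Aut(\B^n)$ such that
\[
(\sigma^*u)(z):=(D\sigma_z)^{-1}u(\sigma(z))=Az,
\qquad A=\operatorname{diag}(\mu_1,\dots,\mu_n),\quad\mu_j>0 .
\]
\end{lemma}

\begin{proof}
The field $u$ has a zero in $\B^n$. Otherwise Brouwer's theorem would
give a fixed point $z\in\p\B^n$ of $-u/\|u\|$, at which $\ip{u(z)}z<0$.
Pullback by an automorphism preserves positivity, by \eqref{eq:first}
applied to that automorphism. So we may assume $u(0)=0$. Put $A=Du_0$.

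For $\zeta\in\p\B^n$, the function
$t\mapsto t^{-1}\ip{u(t\zeta)}\zeta$ is holomorphic near the closed
unit disc. For $|t|=1$ it equals $\ip{u(t\zeta)}{t\zeta}>0$. Being real
on the circle, it is constant, and its value at $t=0$ is
$\ip{A\zeta}\zeta$. It follows that $A$ is Hermitian and positive
definite, and that $\ip{u(z)-Az}z=0$ on $\B^n$. Differentiating this
identity in $\ov z_1,\dots,\ov z_n$ gives $u(z)=Az$. A unitary change
of coordinates diagonalizes $A$.
\end{proof}

\subsection{The vertex}

We now follow the positive kernel field backwards to its zero.

\begin{proposition}\label{prop:vertex}
There is a point $b\in\B^N$ that lies on the affine tangent plane
$F(z)+E_z$ for every $z\in\Omega\cap\B^n$.
\end{proposition}

\begin{proof}
If $d=1$, then $P$ is linear, so the image of $F$ lies in an affine
$n$-plane. Every tangent plane equals this plane, and we take $b=F(0)$.

Let $d\ge2$. Take $u$ from Corollary~\ref{cor:positive}, take $\sigma$
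and $A$ from Lemma~\ref{lem:linear}, and put $b=F(\sigma(0))$. Fix
$z\in\Omega\cap\B^n$. The curve
\[
x(t)=\sigma\big(e^{-tA}\sigma^{-1}(z)\big),\qquad t\ge0,
\]
stays in $\B^n$, solves $x'=-u(x)$ with $x(0)=z$, and tends to
$\sigma(0)$. For small $t$ it lies in $\Omega$, and $E_{x(t)}=E_z$
because $d\gamma(u)=0$. Hence $\frac d{dt}F(x(t))\in E_z$ for small
$t$, and by real analyticity for all $t\ge0$. Integrating and letting
$t\to\infty$ gives $b-F(z)\in E_z$.
\end{proof}

\subsection{From cones to homogeneous maps}

The radial field of the cone lifts to a second positive field, and
linearizing it makes $F$ homogeneous.

\begin{proposition}\label{prop:homogeneous}
The map $F$ is holomorphically equivalent to a homogeneous polynomial
map.
\end{proposition}

\begin{proof}
Automorphisms of $\B^N$ are linear fractional, so they carry affine
tangent planes to affine tangent planes. We may therefore assume that
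$b=0$ in Proposition~\ref{prop:vertex}. The symbols $\Omega$ and
$\lambda$ always refer to the current normalization of $F$. Now
$F\wedge\p_1F\wedge\dots\wedge\p_nF$ vanishes on $\Omega\cap\B^n$, and
hence identically. Since $DF$ is injective near the sphere, there is a
unique holomorphic field $\eta$ on a spherical shell around $\p\B^n$
with
\[
DF_z\,\eta(z)=F(z).
\]
By Hartogs' theorem $\eta$ extends to the ball, and the identity
persists. On the sphere, \eqref{eq:first} gives
$1=\lambda(z)\ip{\eta(z)}z$, so $\eta$ is positive. Apply
Lemma~\ref{lem:linear} to $\eta$ and replace $F$ by $F\circ\sigma$. We
obtain
\[
\sum_j\mu_jz_j\,\p_jF=F,\qquad\mu_1,\dots,\mu_n>0 .
\]
Thus the Taylor series of $F$ contains only monomials $z^\alpha$ with
$\sum\mu_j\alpha_j=1$. There are finitely many of these, so $F$ is a
polynomial map. It remains to show that the $\mu_j$ are equal.

Use \eqref{eq:first} with $\xi=z$ and with
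$\xi=(\mu_1z_1,\dots,\mu_nz_n)$. On the sphere this gives
\[
\lambda(z)=\ip{DF_zz}{F(z)},\qquad
\lambda(z)\sum_j\mu_j|z_j|^2=1 .
\]
For $j\ne k$, restrict to the circle $z=(\cos t)e_j+(\sin t)e_k$,
$t\in\mathbb R$. By the first identity, $\lambda$ becomes a
trigonometric polynomial $T(t)$. By the second,
\[
T(t)\big(\mu_k+(\mu_j-\mu_k)\cos^2t\big)=1 .
\]
Both factors are entire, so this holds for all $t\in\C$. Since
$\cos^2t$ takes every complex value, the second factor has a zero
unless $\mu_j=\mu_k$. Hence all the $\mu_j$ are equal, and $F$ is
homogeneous.
\end{proof}

\subsection{Proof of the main theorem}

The last step is Rudin's description of homogeneous proper maps
\cite{Ru84}, whose short proof we include.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:rational}, the preceding sections apply to $F$. By
Proposition~\ref{prop:homogeneous} we may assume that, for some
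$m\ge1$,
\[
F(z)=\sum_{|\alpha|=m}\sqrt{\tfrac{m!}{\alpha!}}\,z^\alpha a_\alpha,
\qquad a_\alpha\in\C^N .
\]
Since $\|F\|=1$ on the sphere, homogeneity gives
\[
\|F(z)\|^2=\|z\|^{2m}
=\sum_{|\alpha|=m}\tfrac{m!}{\alpha!}\,|z^\alpha|^2\qquad(z\in\C^n).
\]
Comparing the coefficients of $z^\alpha\ov z^\beta$ shows that the
$M_m$ vectors $a_\alpha$ are orthonormal. Therefore $M_m\le N$, and a
unitary transformation of $\C^N$ takes $F$ to $V_m\oplus0$.
\end{proof}

\end{document}
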